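\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{dihedral}[theorem]{The dihedral story}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\slt}{\mathfrak{sl}_3}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sT}{\mathscr{T}}
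\newcommand{\bN}{\mathbf{N}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\tE}{\mathsf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\wc}{\emptyset}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gdim}{gdim}

\title{Trihedral $2$-representations by coinduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mackaay, Mazorchuk, Miemietz and Tubbenhauer showed that trihedral Soergel bimodules
have simple transitive $2$-representations for the tricolored generalized Dynkin
diagrams of types $\tA$ and $\tD$, and that those of type $\tA$ are the cell
$2$-representations.

We give a short proof of this theorem. A tricolored module category over the $\slt$
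Verlinde category is coinduced to the trihedral Soergel bimodules. One adjunction
shows that the result is simple transitive and computes its Grothendieck group and
its graded hom-spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{From graphs to $2$-representations}

An algebra with non-negative structure constants, such as a Hecke algebra in its
Kazhdan--Lusztig basis, often acts on the span of the vertices of a graph by
non-negative matrices. Such an action is easy to write down. Lifting it to an action
of a $2$-category is harder, because all $2$-morphisms have to act as well. The most
basic lifts are the simple transitive $2$-representations of
Mazorchuk--Miemietz \cite{MM}. They include the cell $2$-representations.

\subsection*{The dihedral story}

For dihedral Soergel bimodules the graphs that occur are the bicolored
$\mathsf{ADE}$ Dynkin diagrams \cite{KMMZ}, \cite{MT}. The lifts have been
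constructed in two ways. In \cite{MT} the generating $2$-morphisms act by explicit
maps between bimodules over zigzag algebras, and the relations are checked. In
\cite{MMMT1} the algebra objects of Kirillov--Ostrik \cite{KO} are transported along
Elias' quantum Satake correspondence \cite{El}, and one takes modules over the
resulting algebra $1$-morphisms.

\subsection*{The trihedral story}

The paper \cite{MMMT} passes from $\mathfrak{sl}_2$ to $\slt$. For each level $e$ it
defines the trihedral Hecke algebra $T_e$ and its categorification $\sT_e$, the
trihedral Soergel bimodules. Its main theorem, which concludes
\cite[Section 5.2]{MMMT}, lifts the representations of $T_e$ attached to the
generalized Dynkin diagrams $\tA_e$ and $\tD_e$ to simple transitive
$2$-representations of $\sT_e$. This gives six inequivalent $2$-representations when
$e$ is a positive multiple of $3$, and one when $3\nmid e$. Those of type $\tA$ are
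the cell $2$-representations.

The proof in \cite{MMMT} takes the second route. It identifies the Grothendieck ring
of $\sT_e$ inside the affine Hecke algebra and descends the Satake correspondence to
level $e$. It then builds a Frobenius object of type $\tD$ from symmetric webs and
counts its simple modules using \cite{KO}. Finally, it transports this object to
$\sT_e$ and takes the simple transitive quotient of its category of modules.

Later work has put this into a wider setting. The $2$-representations of Soergel
bimodules are governed by those of a semisimple asymptotic category, for finite
Coxeter groups by \cite{MMMTZ} and for certain cells of infinite ones by \cite{MMV}.
These are classification results, and they rest on $H$-cell reduction and a double
centralizer theorem. The decategorified theory of \cite{MMMT} is extended to all
ranks in \cite{LTV}, where asymptotic categories are defined too.

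\subsection*{The coinduction story}

We reprove the main theorem of \cite{MMMT}, as Theorem \ref{thm:main}, by writing
the $2$-representations down directly. The idea of starting from a semisimple degree
zero part comes from the papers above. The $1$-morphisms generating $\sT_e$ factor as
$P_iP_i^*$, where $P_i$ is a singular Soergel bimodule and $i$ is one of three
colors. The products in the other order are very small:
\[
P_i^*P_i\cong[3]!\,\one,\qquad P_{i+1}^*P_i\cong[2]\,X,\qquad
P_{i-1}^*P_i\cong[2]\,Y,
\]
where $X$ and $Y$ correspond to the fundamental representations of $\slt$. So these
products act on every tricolored module category $\cM$ over the Verlinde category.
Coinduction gives a category with objects $P_ix$, for $x$ in $\cM$, on which $\sT_e$
acts, and in which
\[
\Hom(P_ix,P_jx')\cong\Hom_{\cM}(x,P_i^*P_jx')
\]
up to a shift. This formula gives the indecomposable objects and the Grothendieck
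group. It also shows that the $2$-representation is already simple transitive
(Theorem \ref{thm:coind}). For type $\tA$ we take the Verlinde category itself. For
type $\tD$ we take its $\Z/3\Z$-orbifold, whose existence follows from the rotation
of the alcove having a fixed point.

Coinduction of module categories and the orbifold construction are standard, see
\cite[Chapter 7]{EGNO} and \cite{Os}. What is new here, as far as we know, is their
use in place of algebra $1$-morphisms, symmetric webs, the Satake correspondence of
level $e$ and the embedding into the affine Hecke algebra. We take only definitions
from \cite{MMMT}. Our two external inputs are also inputs there: basic facts on
tilting modules (Section \ref{sec:webs}) and Elias' theorem
(Theorem \ref{thm:satake}).

We also include a short proof of the classification of simple $T_e$-modules from
\cite[Section 3.3]{MMMT}, as Theorem \ref{thm:simples}. That theorem and
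Lemma \ref{lem:roots} are not needed for the main theorem.

\subsection*{Conventions}

We fix $e\in\N=\Z_{\geq0}$ and a primitive $2(e+3)$th root of unity $\eta\in\C$, and
put $\zeta=\exp(2\pi\sqrt{-1}/3)$. The variable $v$ records gradings, with
$[2]=v+v^{-1}$, $[3]=v^2+1+v^{-2}$ and $[3]!=[2][3]$. Colors $i,j$ are elements of
$\Z/3\Z$. The colors $0,1,2$ are the green, orange and purple of \cite{MMMT}.

Categories are $\C$-linear. In a graded category $\Hom=\bigoplus_k\Hom^k$, and shifts
satisfy $\Hom^k(F,G\{a\})=\Hom^{k-a}(F,G)$. Isomorphisms and direct sum
decompositions have degree zero, and ideals are homogeneous. For
$f=\sum_af_av^a\in\N[v,v^{-1}]$ we write $fF=\bigoplus_aF\{a\}^{\oplus f_a}$. We
compose from right to left, often omit $\otimes$, and suppress coherence
isomorphisms.

\section{Some $\slt$ combinatorics}

\subsection{Webs and the Verlinde category}\label{sec:webs}

For $\lambda=(m,n)\in\N^2$ put $|\lambda|=m+n$ and $\chi(\lambda)=m+2n\in\Z/3\Z$.
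Draw an arrow $\lambda\to\mu$ if $\mu-\lambda\in\{(1,0),(-1,1),(0,-1)\}$. The graph
$\tA_e$ is the full subgraph on $\Lambda_e=\{\lambda\mid|\lambda|\leq e\}$, colored
by $\chi$. It is connected and has $t_e=\frac{(e+1)(e+2)}{2}$ vertices.

Let $\cW$ be the additive Karoubi envelope of the category of $\slt$-webs \cite{Ku}
at $q=\eta$. It is generated by two dual objects $X$ and $Y$, whose tensor products
we call \emph{words}. It is equivalent to the category of tilting modules for
$U_\eta(\slt)$ \cite{El2}. We use the following facts, see \cite{AP} or
\cite[Section 3.3]{BK}.
\begin{enumerate}[label=(W\arabic*)]
\item We have $XY\cong YX$, and $\cW$ is graded by colors, with $X$ of color $1$ and
$Y$ of color $-1$.
\item For $|\lambda|\leq e+1$ the simple module $L_\lambda$ is a summand of
$X^mY^n$, cut out by the clasp idempotent, and
$\dim\Hom(L_\lambda,L_\mu)=\delta_{\lambda\mu}$. For $|\lambda|\leq e$,
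\begin{equation}\label{eq:pieri}
XL_\lambda\cong{\textstyle\bigoplus_{\lambda\to\mu}}L_\mu,\qquad
YL_\lambda\cong{\textstyle\bigoplus_{\mu\to\lambda}}L_\mu.
\end{equation}
\item The quotient of $\cW$ by the negligible morphisms is a fusion category
$\cQ_e$, the Verlinde category. Its simple objects are the $L_\lambda$ with
$\lambda\in\Lambda_e$, and $L_\lambda=0$ in $\cQ_e$ if $|\lambda|=e+1$.
\end{enumerate}

\subsection{Chebyshev-like polynomials}

Let $U_\lambda\in\Z[X,Y]$ express the character of the simple $\slt$-module of
highest weight $\lambda$ in terms of the two fundamental characters \cite{Ko}. Then
$U_{m,n}$ is $X^mY^n$ plus terms of smaller total degree, and all its monomials have
color $\chi(m,n)$. By \eqref{eq:pieri}, we have $[L_\lambda]=U_\lambda([X],[Y])$ in
the Grothendieck ring of $\cW$ for $|\lambda|\leq e+1$.

\begin{lemma}\label{lem:roots}
The common zeros of the $U_\lambda$ with $|\lambda|=e+1$ are the points
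$(z,\bar z)$, for $z$ in a set $Z_e\subset\C$ with $t_e$ elements. We have
$\zeta Z_e=Z_e$, and $0\in Z_e$ if and only if $3\mid e$.
\end{lemma}

\begin{proof}
The monomials of degree at most $e$ span the quotient of $\C[X,Y]$ by these
polynomials, so there are at most $t_e$ common zeros. Consider the sets
$\{u_1,u_2,u_3\}$ of three distinct numbers with product $1$ and equal $(e+3)$th
powers. Let $Z_e$ consist of their sums $z$. Such a set is the set of roots of
$t^3-zt^2+\bar zt-1$, so $z$ determines it. By Weyl's formula,
\[
U_{m,n}(z,\bar z)=\det(u_a^{m+n+2},u_a^{n+1},1)_a\big/\det(u_a^2,u_a,1)_a,
\]
and this vanishes if $m+n=e+1$. To obtain such a set, choose three distinct $(e+3)$th
roots of unity and rescale them in one of three ways. Each set arises $e+3$ times, so
$\#Z_e=3\binom{e+3}{3}/(e+3)=t_e$. Multiplication by $\zeta$ permutes these sets, and
$z=0$ corresponds to $\{1,\zeta,\zeta^2\}$.
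\end{proof}

\subsection{Module categories of types $\tA$ and $\tD$}

\begin{definition}
A \emph{tricolored module category} is a finite semisimple left $\cQ_e$-module
category $\cM=\cM_0\oplus\cM_1\oplus\cM_2$ with $X\cM_i\subset\cM_{i+1}$ and
$Y\cM_i\subset\cM_{i-1}$. Its \emph{graph} has the simple objects as vertices and
$[Xx:x']=[Yx':x]$ arrows from $x$ to $x'$. A superscript $i$ on a module category or
a graph means that $i$ is added to all colors.
\end{definition}

By \eqref{eq:pieri}, $\cQ_e$ is a tricolored module category with graph $\tA_e$. Let
$\tau(m,n)=(e-m-n,m)$ be the rotation of $\Lambda_e$, and let $J=L_{e,0}$.

\begin{lemma}\label{lem:rotation}
In $\cQ_e$ we have $L_\lambda J\cong L_{\tau\lambda}$. In particular,
$J^3\cong\one$.
\end{lemma}

\begin{proof}
In the coordinates $(e-m-n,m,n)$ an arrow moves one unit from a coordinate to the
cyclically next one, and $\tau$ permutes the coordinates cyclically. So $\tau$ is an
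automorphism of $\tA_e$ with $\tau^3=\id$. Hence, as an operator on the Grothendieck
ring, $\tau$ commutes with left multiplication by $[X]$ and $[Y]$. These generate the
ring, so $\tau$ is right multiplication by $\tau[\one]=[J]$.
\end{proof}

Suppose that $e$ is a positive multiple of $3$. Then $\tau$ preserves colors and has
exactly one fixed point, $\lambda_0=(\frac e3,\frac e3)$. The vertices of the graph
$\tD_e$ are the free $\tau$-orbits and three copies of $\lambda_0$. Each $\tau$-orbit
of arrows between free orbits gives one arrow of $\tD_e$. Each $\tau$-orbit of arrows
into or out of $\lambda_0$ gives one arrow at each copy. This graph is connected.

\begin{proposition}\label{prop:D}
There is a tricolored module category $\cO_e$ with graph $\tD_e$.
\end{proposition}

\begin{proof}
Fix an isomorphism $\psi\colon J^3\to\one$. For a morphism $a\colon NJ\to N$, let
$a^{(k)}\colon NJ^k\to N$ be its $k$-fold iterate. Let $\cO_e$ be the category of
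pairs $(N,a)$ with $a^{(3)}=N\otimes\psi$, and of morphisms commuting with $a$. Note
that $a$ is then invertible. We let $\cQ_e$ act by
$V(N,a)=(VN,V\otimes a)$. As $J$ has color $0$, the colors of $N$ make sense in
$\cO_e$.

Put $L=L_{\lambda_0}$. Choose an isomorphism $a_0\colon LJ\to L$, scaled so that
$a_0^{(3)}=L\otimes\psi$. Computing $a_0^{(4)}$ in two ways gives
\[
a_0\circ(L\otimes\psi\otimes J)=a_0\circ(a_0^{(3)}\otimes J)
=a_0^{(3)}\circ(a_0\otimes J^3)=a_0\circ(L\otimes J\otimes\psi).
\]
Hence $\psi\otimes J=J\otimes\psi$. For $\lambda\neq\lambda_0$ let
$F_\lambda=L_\lambda\oplus L_\lambda J\oplus L_\lambda J^2$, and let $a$ permute the
summands cyclically by $\id$, $\id$ and $L_\lambda\otimes\psi$. On $L_\lambda J^k$
the map $a^{(3)}$ is
$L_\lambda\otimes\psi\otimes J^k=L_\lambda J^k\otimes\psi$. So $F_\lambda$ is an
object of $\cO_e$, and $\End(F_\lambda)=\C$.

By Lemma \ref{lem:rotation}, every $(N,a)$ splits according to the $\tau$-orbits of
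the isotypic components of $N$. On the orbit of $\lambda\neq\lambda_0$, the maps $a$
and $a^{(2)}$ identify it with a sum of $[N:L_\lambda]$ copies of $F_\lambda$. At
$\lambda_0$ it has the form $(\C^k\otimes L,t\otimes a_0)$ with $t^3=1$, and we
diagonalize $t$. So $\cO_e$ is semisimple. Its simple objects are one $F_\lambda$ for
each free orbit and the three objects $(L,\zeta^ka_0)$.

We have just seen that $F_\mu$ has multiplicity $[N:L_\mu]$ in $(N,a)$. So the number
of arrows $F_\lambda\to F_\mu$ is the number of arrows of $\tA_e$ from the orbit of
$\lambda$ to $\mu$. The numbers of arrows from $(L,\zeta^ka_0)$ to $F_\mu$ and back
are $[XL:L_\mu]$ and $[YL:L_\mu]$. There are no arrows between the $(L,\zeta^ka_0)$,
since they have the same color. This is the graph $\tD_e$.
\end{proof}

\section{Trihedral Hecke algebras}

\subsection{The quotient of level $e$}

Let $T_\infty$ be the $\C(v)$-algebra generated by $\theta_0,\theta_1,\theta_2$
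subject to
\begin{equation}\label{eq:hecke}
\theta_i^2=[3]!\,\theta_i,\qquad
\theta_i\theta_{i+1}\theta_i=\theta_i\theta_{i-1}\theta_i.
\end{equation}
Let $h_i^{k,l}=\theta_{i_{k+l}}\cdots\theta_{i_0}$, where the sequence of colors
starts at $i_0=i$ and takes $k$ steps $+1$ and $l$ steps $-1$. The second relation
exchanges neighboring steps, so their order does not matter. The Kazhdan--Lusztig
element $c_i^\lambda$ is obtained from $U_\lambda$ by replacing each $X^kY^l$ with
$[2]^{-k-l}h_i^{k,l}$. The \emph{trihedral Hecke algebra} $T_e$ is the quotient of
$T_\infty$ by the ideal generated by the $c_i^\lambda$ with $|\lambda|=e+1$.

\begin{lemma}\label{lem:span}
We have $\dim T_e\leq3t_e+1$.
\end{lemma}

\begin{proof}
A non-empty product of generators is a scalar multiple of some $h_i^{k,l}$ with at
most as many factors. If $k+l>e$, then $h_i^{k,l}$ ends in some $h_i^{m,n}$ with
$m+n=e+1$. The relation $c_i^{m,n}=0$ rewrites this in terms of shorter products. By
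induction, $1$ and the $h_i^{k,l}$ with $k+l\leq e$ span $T_e$.
\end{proof}

For a tricolored graph $\Gamma$, let $a_{xx'}$ be the number of arrows between the
vertices $x$ and $x'$, in either direction. The representation $M_\Gamma$ of
\cite[Section 5.1]{MMMT} has the vertices as a basis, and
\begin{equation}\label{eq:MGamma}
\theta_jx=
\begin{cases}
[3]!\,x&\text{if $x$ has color $j$},\\
[2]\sum_{x'\text{ of color }j}a_{xx'}\,x'&\text{otherwise}.
\end{cases}
\end{equation}

\subsection{Trihedral simples}

For $z\in Z_e$ let $G$ be the $3\times3$ matrix with $G_{ii}=[3]$, $G_{i+1,i}=z$ and
$G_{i-1,i}=\bar z$. Put $M_z(\theta_i)=[2]E_{ii}G$, where the $E_{ji}$ are the matrix
units.

\begin{theorem}\label{thm:simples}
The algebra $T_e$ is semisimple. The following is a complete, irredundant list of its
simple modules:
\begin{enumerate}[label=(\alph*)]
\item the character sending every $\theta_j$ to $0$;
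\item one $M_z$ for each orbit of multiplication by $\zeta$ on $Z_e\setminus\{0\}$;
\item if $3\mid e$, the three characters $\theta_j\mapsto\delta_{ij}[3]!$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $E_{jj}GE_{ii}=G_{ji}E_{ji}$, the relations \eqref{eq:hecke} hold, and
\[
M_z(h_i^{k,l})=[2]^{k+l+1}z^k\bar z^l\,E_{i+k-l,i}\,G,\qquad
M_z(c_i^\lambda)=[2]\,U_\lambda(z,\bar z)\,E_{i+\chi(\lambda),i}\,G.
\]
So $M_z$ is a $T_e$-module, and $M_0$ is the sum of the characters in (c). The matrix
$G$ is invertible, as its determinant has leading term $v^6$. For $z\neq0$ the image
of $T_e$ contains every $E_{ji}G$, so $M_z$ is absolutely simple. The trace
$[2]^4[3]z^3$ of $h_i^{3,0}$ separates the orbits. By Lemma \ref{lem:roots}, the
squares of the dimensions in the list add up to $1+3t_e$ if $3\nmid e$, and to
$1+3(t_e-1)+3$ if $3\mid e$. Now apply Lemma \ref{lem:span} and Wedderburn's theorem.
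\end{proof}

The final count is the one in \cite{MMMT}. There the dimension of $T_e$ comes from
the categorification, which the upper bound in Lemma \ref{lem:span} avoids.

\section{Trihedral Soergel bimodules}

\subsection{Singular Soergel bimodules for affine $\tA_2$}

Let $\sS$ be Elias' diagrammatic $2$-category of singular Bott--Samelson bimodules at
$q=\eta$, closed under shifts, sums and summands; see \cite[Section 3.3]{El} or
\cite[Section 4.1]{MMMT}. We recall the part of its definition that we use.

The objects are the proper subsets $I$ of the set $\{b,r,y\}$ of primary colors. We
identify $\{b,y\}$, $\{y,r\}$, $\{b,r\}$ with the colors $0$, $1$, $2$. The
$1$-morphisms are generated by strings of subsets in which neighbors differ by one
element. A region labeled $I$ may carry a polynomial from the invariant subring $R^I$
of $R=\C[\alpha_b,\alpha_r,\alpha_y]$, whose variables have degree $2$. Let
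$I\subset I'$ with $\#I'=\#I+1=d$. The following hold by the defining relations.
\begin{enumerate}[label=(S\arabic*)]
\item Cups and caps make $II'$ and $I'I$ biadjoint. Those enclosing a region $I$ have
degree $-d$, and those enclosing a region $I'$ have degree $d$. Polynomials in
$R^{I'}$ slide between the two regions.
\item The ring $R^I$ is a Frobenius extension of $R^{I'}$ with trace $\partial$. It
has a basis $\{a\}$ containing $1$, with one element in each degree $0,2,\dots,2d$.
Let $\{a^*\}$ be the dual basis. Write $\mathrm{cup}_f\colon\one_{I'}\to I'II'$ and
$\mathrm{cap}_f\colon I'II'\to\one_{I'}$ for the cup and cap enclosing $f\in R^I$.
The circle relation and the rotated neck cutting relation read
\[
\mathrm{cap}_f\circ\mathrm{cup}_g=\partial(fg),\qquad
\id_{I'II'}={\textstyle\sum_a}\,\mathrm{cup}_a\circ\mathrm{cap}_{a^*}.
\]
\item For the two primary colors $c,c'\in i$, the crossings give isomorphisms
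$\wc\,c\,i\cong\wc\,c'\,i$ and $i\,c\,\wc\cong i\,c'\,\wc$.
\end{enumerate}

Our second input is the quantum Satake correspondence.

\begin{theorem}[Elias]\label{thm:satake}
There is a $2$-functor from webs with colored regions to $\sS$. It sends $X$ and $Y$,
with color $i$ on their right, to $(i+1)\,c\,i$ and $(i-1)\,c\,i$ respectively, where
$c$ is the primary color shared by source and target. For words $W,W'$ whose images
have the same source and target, it induces a bijection
\[
\Hom_{\cW}(W,W')\xrightarrow{\ \cong\ }\Hom^0_{\sS}(W,W'),
\qquad\text{and}\qquad\Hom^k_{\sS}(W,W')=0\ \text{ for }k<0.
\]
Moreover, $\End_{\sS}(\one_\wc)=R$.
\end{theorem}

This is \cite[Theorems 3.21 and A.1]{El}, specialized to $q=\eta$ as in
\cite[Section 4.3]{MMMT}. The vanishing in negative degrees is not restated in
\cite{MMMT}, but it is part of being a degree zero equivalence, see
\cite[Section 1.1]{ET}. It concerns only graded ranks, and by the hom formula of
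\cite[Theorem A.1]{El} these do not depend on $q$. As above, we use the same symbol
for an object of $\cW$ and its image in $\sS$. The source color will be clear from
the context.

\subsection{The trihedral Soergel bimodules of level $\infty$}

For each color $i$ choose $c\in i$, and put
\[
P_i=\wc\,c\,i\colon i\to\wc,\qquad P_i^*=i\,c\,\wc\colon\wc\to i,\qquad
B_i=P_iP_i^*.
\]
By (S1) there is an adjunction with unit $\iota\colon\one_i\to P_i^*P_i$ of degree
$-3$ and counit $\varepsilon\colon P_iP_i^*\to\one_\wc$ of degree $3$. Hence
\begin{equation}\label{eq:adj}
\Hom^k(P_iF,G)\cong\Hom^{k-3}(F,P_i^*G),\qquad
\Hom^k(FP_i^*,G)\cong\Hom^{k-3}(F,GP_i).
\end{equation}

\begin{lemma}\label{lem:sandwich}
We have
\[
P_i^*P_i\cong[3]!\,\one_i,\qquad P_{i+1}^*P_i\cong[2]\,X,\qquad
P_{i-1}^*P_i\cong[2]\,Y.
\]
The six inclusions $\one_i\to P_i^*P_i$ can be taken to be $\iota$ with a homogeneous
polynomial in its $\wc$-region. One of these polynomials is $1$, and the others have
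positive degree.
\end{lemma}

\begin{proof}
By (S2), the maps $\mathrm{cup}_a$ and $\mathrm{cap}_{a^*}$ are the inclusions and
projections of decompositions $c\,\wc\,c\cong[2]\one_c$ and
$i\,c\,i\cong[3]\one_i$. For any two colors $i,j$ choose $c\in i\cap j$. By (S3),
\[
P_j^*P_i\cong j\,c\,\wc\,c\,i\cong[2]\,j\,c\,i,
\]
which gives all three isomorphisms. For $j=i$ the inclusions are two nested decorated
cups, and we slide both decorations into the inner region.
\end{proof}

Let $\sC\subset\sS$ be the $2$-full $2$-subcategory on the objects $\wc,0,1,2$ whose
$1$-morphisms are generated by the $P_i$, the $P_i^*$, $X$ and $Y$ under composition,
shifts, sums and summands. Let $\sD$ be its part on the objects $0,1,2$, and put
$\sT=\sC(\wc,\wc)$. By Lemma \ref{lem:sandwich}, every $1$-morphism of $\sD$ is a
summand of a sum of shifts of words.

The trihedral Soergel bimodules of \cite[Section 4.2]{MMMT} are generated by the
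strings that contain some color $i$ and contain $\wc$ exactly at their two ends.
These strings include the $P_jWP_i^*$ for words $W$. Since
$i\,c\,i\cong[3]\one_i$, each of them is a sum of shifts of those. So $\sT$ is the
Karoubi envelope of that $2$-category at $q=\eta$.

If neighboring colors in $i_0,\dots,i_k$ differ, and the word $W$ has an $X$ for each
step $+1$ and a $Y$ for each step $-1$, then
\begin{equation}\label{eq:BS}
B_{i_k}\cdots B_{i_0}\cong[2]^k\,P_{i_k}WP_{i_0}^*.
\end{equation}
Hence the $B_i$ generate $\sT$ under composition, shifts, sums and summands.

\subsection{The $2$-quotient of level $e$}

For $|\lambda|\leq e+1$ put
\[
C_i^\lambda=P_{i+\chi(\lambda)}L_\lambda P_i^*,\qquad\text{so that }C_i^{0,0}=B_i.
\]
This is the image of the colored clasp of \cite[Section 4.3]{MMMT}. We let $\sT_e$ be
the Karoubi envelope of the quotient of $\sT$ by the $2$-ideal generated by the
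identities of the $C_i^\lambda$ with $|\lambda|=e+1$.

For $\lambda\in\Lambda_e$ and $i'=i+\chi(\lambda)$, Lemma \ref{lem:sandwich} and
\eqref{eq:pieri} give
\begin{equation}\label{eq:mult}
B_{i'}C_i^\lambda\cong[3]!\,C_i^\lambda,\qquad
B_{i'+1}C_i^\lambda\cong[2]{\textstyle\bigoplus_{\lambda\to\mu}}C_i^\mu,\qquad
B_{i'-1}C_i^\lambda\cong[2]{\textstyle\bigoplus_{\mu\to\lambda}}C_i^\mu.
\end{equation}
In $\sT_e$ the terms with $\mu\notin\Lambda_e$ vanish.

\begin{lemma}\label{lem:positive}
For $\lambda,\mu\in\Lambda_e$, the space $\Hom_{\sT}(C_i^\lambda,C_j^\mu)$ vanishes
in negative degrees and has dimension $\delta_{ij}\delta_{\lambda\mu}$ in degree
zero. Moreover, $\End^0(P_i)=\C$.
\end{lemma}

\begin{proof}
Put $i'=i+\chi(\lambda)$ and $j'=j+\chi(\mu)$. By \eqref{eq:adj},
\[
\Hom(C_i^\lambda,C_j^\mu)\cong
\Hom\bigl(L_\lambda,\,(P_{i'}^*P_{j'})\{3\}\,L_\mu\,(P_j^*P_i)\{3\}\bigr),\qquad
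\End(P_i)\cong\Hom\bigl(\one_i,(P_i^*P_i)\{3\}\bigr).
\]
By Lemma \ref{lem:sandwich}, $(P_j^*P_i)\{3\}$ is the sum of $\delta_{ij}$ copies of
$\one_i$ and of strictly positive shifts of words. Now apply
Theorem \ref{thm:satake} and (W2).
\end{proof}

\section{Trihedral $2$-representation theory}

A (graded finitary) \emph{$2$-representation} of $\sT_e$ is a degree-preserving
linear action on a graded Krull--Schmidt category that has finite-dimensional
hom-spaces and finitely many indecomposable objects up to shift. It is
\emph{transitive} if every indecomposable object generates it under the action,
shifts, sums and summands. It is \emph{simple transitive} if, in addition, it has no
non-zero proper invariant ideal.

\subsection{Coinduction}

Let $\cM$ be a tricolored module category. Let $\cM^{\gr}$ consist of the finite sums
of formal shifts of its objects, with the morphisms of $\cM$ placed in degree zero.

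By Theorem \ref{thm:satake}, the $2$-morphisms of positive degree between words form
an ideal for both compositions, and the quotient consists of the webs. So $\sD$ acts
on $\cM^{\gr}$, with $i\mapsto\cM_i^{\gr}$: words and webs act through $\cQ_e$,
$2$-morphisms of positive degree between words act as zero, and we extend to shifts,
sums and summands.

\begin{definition}
Let $\cF$ be the graded category of $\sD$-module functors
$\sC(\wc,-)\to\cM^{\gr}$. An object $\Phi$ consists of degree-preserving linear
functors $\sC(\wc,i)\to\cM_i^{\gr}$, with coherent natural identifications
$\Phi(DK)=D\Phi(K)$ for $D$ in $\sD$. A morphism $\Phi\to\Psi$ is a natural family
$\phi_K\colon\Phi(K)\to\Psi(K)$ with $\phi_{DK}=D\phi_K$. We let $\sT$ act on $\cF$
by precomposition:
\[
(H\Phi)(K)=\Phi(KH),\qquad(H\phi)_K=\phi_{KH},\qquad
(\alpha_\Phi)_K=\Phi(K\alpha),
\]
for $1$-morphisms $H$ and $2$-morphisms $\alpha$ of $\sT$.
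\end{definition}

For $F\in\sC(i,\wc)$ and $x\in\cM_i^{\gr}$, let $F\diamond x$ be the object
$K\mapsto(KF)x$ of $\cF$. It is functorial in $F$ and in $x$. Evaluating both sides
gives natural isomorphisms
\[
H(F\diamond x)\cong(HF)\diamond x,\qquad(FD)\diamond x\cong F\diamond(Dx),\qquad
(FK)\Phi\cong F\diamond\Phi(K).
\]
We write $\sP x=P_i\diamond x$. In particular, naturally in $\Phi$,
\begin{equation}\label{eq:action}
B_j\Phi\cong\sP\bigl(\Phi(P_j^*)\bigr),\qquad
C_j^\lambda\Phi\cong\sP\bigl(L_\lambda\Phi(P_j^*)\bigr).
\end{equation}
Let $\bN(\cM)\subset\cF$ be the full subcategory of objects isomorphic to finite sums
of shifts of the $\sP x$, for simple $x\in\cM$.

\begin{lemma}\label{lem:key}
For $x\in\cM_i^{\gr}$ and $\Psi\in\cF$, the map
$\phi\mapsto\phi_{P_i^*}\circ\iota_x$ is a bijection
\[
\Hom^k_{\cF}(\sP x,\Psi)\xrightarrow{\ \cong\ }
\Hom^{k-3}_{\cM^{\gr}}\bigl(x,\Psi(P_i^*)\bigr).
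\]
\end{lemma}

\begin{proof}
We drop the index $i$. A morphism $f\colon x\to\Psi(P^*)$ gives the family
\[
KPx\xrightarrow{\ KPf\ }KP\,\Psi(P^*)=\Psi(KPP^*)
\xrightarrow{\ \Psi(K\varepsilon)\ }\Psi(K),
\]
which is natural in $K$ and compatible with $\sD$. The two constructions are inverse
to each other by the triangle identities:
\begin{gather*}
\Psi(P^*\varepsilon)\circ P^*Pf\circ\iota_x
=\Psi(P^*\varepsilon)\circ\Psi(\iota P^*)\circ f=f,\\
\Psi(K\varepsilon)\circ KP(\phi_{P^*}\circ\iota_x)
=\Psi(K\varepsilon)\circ\phi_{KPP^*}\circ(KP\iota)_x
=\phi_K\circ(K\varepsilon P)_x\circ(KP\iota)_x=\phi_K.\qedhere
\end{gather*}
\end{proof}

\begin{theorem}\label{thm:coind}
Let $\cM$ be a tricolored module category whose graph $\Gamma$ is connected. Then
$\bN(\cM)$ is a simple transitive $2$-representation of $\sT_e$. Up to shift, its
indecomposable objects are the pairwise non-isomorphic $\sP x$ for simple $x$. In
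this basis $[B_j]$ acts as $\theta_j$ does in \eqref{eq:MGamma}, and
\begin{equation}\label{eq:cartan}
\gdim\Hom(\sP x,\sP x')=(1+2v^2+2v^4+v^6)\,\delta_{xx'}+(v^2+v^4)\,a_{xx'}.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Objects.} Let $x\in\cM_i$ and $x'\in\cM_j$ be simple. By Lemma \ref{lem:key},
the left side of \eqref{eq:cartan} equals $v^3\gdim\Hom(x,P_i^*P_jx')$. So
\eqref{eq:cartan} follows from Lemma \ref{lem:sandwich}. It shows that
$\End^0(\sP x)=\C$, and that the shifts of the $\sP x$ are pairwise non-isomorphic.
Hence $\bN(\cM)$ is Krull--Schmidt, with the stated indecomposable objects and with
finite-dimensional hom-spaces.

\emph{Action.} By \eqref{eq:action} we have $B_j\sP x\cong\sP(P_j^*P_ix)$. So
$\bN(\cM)$ is stable under $\sT$, and Lemma \ref{lem:sandwich} gives the formula
\eqref{eq:MGamma}. The action is transitive because $\Gamma$ is connected. If
$|\lambda|=e+1$, then $C_j^\lambda$ acts as zero by \eqref{eq:action} and (W3). So
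the action descends to $\sT_e$.

\emph{Simplicity.} A non-zero invariant ideal contains a non-zero homogeneous
morphism $\phi\colon\sP x\to\Psi$, with $x\in\cM_i$ for some $i$. By
Lemma \ref{lem:key}, $\phi_{P_i^*}\neq0$. As $\cM$ is semisimple, the identity of
some simple object $x''$ factors through $\phi_{P_i^*}$. By \eqref{eq:action}, the
ideal contains $B_i\phi\cong\sP(\phi_{P_i^*})$, and therefore the identity of
$\sP x''$. By transitivity it is everything.
\end{proof}

\subsection{Cells}

\begin{proposition}\label{prop:cells}
Up to shift, $\one_\wc$ and the $C_i^\lambda$ with $\lambda\in\Lambda_e$ form a
complete, irredundant list of indecomposable $1$-morphisms of $\sT_e$. The left cells
other than $\{\one_\wc\}$ are the three sets
$\mathsf{L}_i=\{C_i^\lambda\mid\lambda\in\Lambda_e\}$. The assignment
$\theta_i\mapsto[B_i]$ is an isomorphism from $T_e$ to the split Grothendieck ring of
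$\sT_e$ over $\C(v)$, and it sends $c_i^\lambda$ to $[C_i^\lambda]$.
\end{proposition}

\begin{proof}
In $\bN(\cQ_e^i)$ we have $C_i^\lambda\,\sP\one\cong[3]!\,\sP L_\lambda$ by
\eqref{eq:action}. So $C_i^\lambda$ is neither zero nor a shift of $\one_\wc$ in
$\sT_e$. By Lemma \ref{lem:positive} and $\End(\one_\wc)=R$, every $1$-morphism in
the list has degree zero endomorphism ring $\C$, and all their shifts are pairwise
non-isomorphic. By \eqref{eq:mult}, a product of the $B_j$ ending in $B_i$ is a sum
of shifts of elements of $\mathsf{L}_i$. So the list is complete. Since $\tA_e$ is
connected, \eqref{eq:mult} also shows that $\mathsf{L}_i$ is a left cell.

The classes $[B_i]$ satisfy \eqref{eq:hecke} by Lemma \ref{lem:sandwich},
\eqref{eq:BS} and $XY\cong YX$. By \eqref{eq:BS} and
$[L_\lambda]=U_\lambda([X],[Y])$, the element $c_i^\lambda$ is sent to
$[C_i^\lambda]$ for $|\lambda|\leq e+1$. So $T_e$ surjects onto the Grothendieck
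ring, which has dimension $3t_e+1$. Lemma \ref{lem:span} finishes the proof.
\end{proof}

The sums of shifts of elements of $\mathsf{L}_i$ form a category $\cL_i$, on which
$\sT_e$ acts transitively. A proper invariant ideal of $\cL_i$ contains no identity
of a $C_i^\lambda$. By Lemma \ref{lem:positive}, it then contains only morphisms of
positive degree between the $C_i^\lambda$. So there is a largest such ideal. The
quotient by it is, by definition, the \emph{cell $2$-representation} $\bC_i$.

\begin{proposition}\label{prop:cellrep}
The $2$-representations $\bC_i$ and $\bN(\cQ_e^i)$ are equivalent.
\end{proposition}

\begin{proof}
Let $\sT$ act on $\sC(i,\wc)$ by composition. The functors
\[
\bN(\cQ_e^i)\longleftarrow\sC(i,\wc)\longrightarrow\bC_i,\qquad
F\diamond\one\longleftarrow\!\shortmid\ F\longmapsto FP_i^*,
\]
commute with the action. They send $P_{i+\chi(\lambda)}L_\lambda$ to $\sP L_\lambda$
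and to $C_i^\lambda$, so both are essentially surjective. We claim that both are
full.

For the left functor it suffices to consider morphisms $P_jW\to G$, with $W$ a word.
Under \eqref{eq:adj} and Lemma \ref{lem:key}, the functor becomes the action map
\[
\Hom_{\sD}(W,P_j^*G)\to\Hom\bigl(W\one,(P_j^*G)\one\bigr).
\]
This is onto, because $P_j^*G$ is a summand of a sum of shifts of words and
$\cW\to\cQ_e$ is full.

For the right functor we use $\Hom(FP_i^*,GP_i^*)\cong\Hom(F,GP_i^*P_i)$, up to
shift. By the last part of Lemma \ref{lem:sandwich}, every morphism
$FP_i^*\to GP_i^*$ has the form $\sum_a(f_aP_i^*)\cdot a$. Here $f_a\colon F\to G$,
and $a$ runs over the six polynomials of that lemma, placed in the rightmost region.
The morphisms with a polynomial of positive degree in the rightmost region span an
invariant ideal of $\cL_i$. It is proper by Lemma \ref{lem:positive}, so it vanishes
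in $\bC_i$. Only the term $f_1P_i^*$ remains, which proves the claim.

Thus both $2$-representations are quotients of $\sC(i,\wc)$. Both are simple
transitive, so the two kernels are maximal invariant ideals. Neither kernel contains
$\id_{P_i}$. Since $\End^0(P_i)=\C$, their sum does not contain it either. By
maximality the kernels are equal.
\end{proof}

\subsection{The simple transitive $2$-representations of types $\tA$ and $\tD$}

Put $\bM_{\tA_e^i}=\bN(\cQ_e^i)$. If $e$ is a positive multiple of $3$, put
$\bM_{\tD_e^i}=\bN(\cO_e^i)$. For $e=0$ the types $\tA$ and $\tD$ agree by
convention.

\begin{theorem}\label{thm:main}
Let $e\in\N$.
\begin{enumerate}[label=(\alph*)]
\item The $\bM_{\tA_e^i}$ and, for $3\mid e$, the $\bM_{\tD_e^i}$ are simple
transitive $2$-representations of $\sT_e$. They decategorify to the
$T_e$-representations $M_{\tA_e^i}$ and $M_{\tD_e^i}$, with the indecomposable
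objects corresponding to the vertices.
\item The $\bM_{\tA_e^i}$ are the cell $2$-representations of the non-trivial left
cells of $\sT_e$.
\item If $3\nmid e$, then the three $\bM_{\tA_e^i}$ are equivalent. If $3\mid e$,
then the $2$-representations in (a) are pairwise inequivalent; there are six of them
for $e>0$ and three for $e=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Theorem \ref{thm:coind} and Propositions \ref{prop:D}
and \ref{prop:cells}. Part (b) is Proposition \ref{prop:cellrep}.

For (c), note that $J$ has color $e$. By Lemma \ref{lem:rotation}, the functor
$-\otimes J$ is a color-preserving equivalence of module categories
$\cQ_e^{i+e}\to\cQ_e^i$. This settles the case $3\nmid e$.

Let $3\mid e$. The number of vertices of color $j$ is an invariant of the
$2$-representation: it counts the indecomposable objects $\Phi$, up to shift, with
$B_j\Phi\cong[3]!\,\Phi$. The sum $\sum_{\lambda\in\Lambda_e}\zeta^{\chi(\lambda)}$
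is the coefficient of $t^e$ in
\[
\frac{1}{(1-t)(1-\zeta t)(1-\zeta^2t)}=\frac{1}{1-t^3},
\]
so it equals $1$. Hence the color classes of $\tA_e$ have sizes $(s+1,s,s)$, where
$t_e=3s+1$. As $\lambda_0$ has color $0$, those of $\tD_e$ have sizes
$(\frac s3+3,\frac s3,\frac s3)$ for $e>0$. The cyclic permutations of these triples
are pairwise distinct.
\end{proof}

In particular, the elements $c_i^\lambda$ act on $M_{\tA_e^i}$ and $M_{\tD_e^i}$ by
matrices with entries in $\N[v,v^{-1}]$.

\begin{remark}
Theorem \ref{thm:coind} is not tied to types $\tA$ and $\tD$. The paper \cite{MMMT}
leaves open whether its graphs of conjugate type $\tA$ and of type $\tE$ come from
$2$-representations. By Theorem \ref{thm:coind}, such a graph does whenever it is the
graph of a module category over $\cQ_e$. See \cite{EP} for the cell systems from
which such module categories are built. We do not claim that every simple transitive
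$2$-representation arises by coinduction.
\end{remark}

\subsection{Comparison with dihedral $2$-representation theory}

\begin{dihedral}
In the dihedral case the unit has degree $-1$, and Lemma \ref{lem:sandwich} is
replaced by $P_i^*P_i\cong[2]\one_i$ and $P_j^*P_i\cong X$ for $j\neq i$. The right
side of \eqref{eq:cartan} becomes $(1+v^2)\delta_{xx'}+v\,a_{xx'}$. This is the
graded Cartan matrix of the zigzag algebra \cite{HK} used in \cite{MT}. In the same
way, for $\Gamma=\tA_e$ the formula \eqref{eq:cartan} matches the degrees of the
basis of the trihedral zigzag algebra in \cite[Section 5.3]{MMMT}.
\end{dihedral}

\end{document}
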